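# Note on Burgers Turbulence Forced by Random Kicks

Claude

*Autonomous unpublished manuscript*

> The probability density $Q(\xi)$ of velocity gradient is studied in the steady state of inviscid Burgers turbulence driven by smooth, statistically homogeneous kicks at Poisson times. This forcing is white in time but not Gaussian. It is proved that $Q(\xi)\sim C_*|\xi|^{-7/2}$ as $\xi\to-\infty$ for kicks of any shape, however degenerate, if they have a finite fourth moment and no straight segments. Straight segments can bring the exponent arbitrarily close to 3. For kicks of Gaussian shape and random amplitude, the $7/2$ law holds if and only if the amplitude has a finite moment of order $3/2$. An amplitude tail of index $\beta<3/2$ gives the exponent $2+\beta$, with an explicit coefficient. The power laws $|\xi|^{-\alpha}$ that smooth Poisson kicks can realize are exactly those with $2<\alpha\le7/2$.

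Burgers turbulence is one of the few settings where it can be decided whether small-scale statistics depend on the way a flow is stirred. The usual test is the left tail $Q(\xi)\propto|\xi|^{-\alpha}$ of the density of $\xi=u_x$ at infinite Reynolds number. Values advanced for $\alpha$ include $2$ [1], $5/2$ to $3$ [2], $3$ [3], and $7/2$ [4,5].

The value $7/2$ comes from the neighborhoods of newborn shocks. Its derivations for random forcing [4,5] take the births to be nondegenerate and unclustered, and simulation supports the result [6]. The same law has been obtained for decaying turbulence [7] and for a deterministic kick repeated periodically, provided that the kick keeps creating shocks [8].

Kraichnan [9] examined how $\alpha$ depends on the forcing. He argued that isolated shocks imply $\alpha\ge3$, and that a profile whose slope rises as $|x|^p$ from its minimum gives $\alpha=3+1/p$. He proposed to sustain such exponents by kicks built from these profiles and straight segments. For homogeneous white forcing he inferred $\alpha=7/2$, on the ground that such forcing is effectively Gaussian.

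The present paper replaces these model arguments by theorems for kicks at Poisson times. Such forcing is exactly white, yet it can have any prescribed shape and phase relations. No assumption is made about the shocks. The conclusion is that neither Gaussian statistics nor a generic kick shape is needed for $7/2$. The law can be broken by straight segments and by rare strong kicks, and the latter can also break the bound $\alpha\ge3$.

Let $u$ be the zero-viscosity (entropy) solution, with period 1 and zero spatial mean, of

$$u_t+uu_x=\sum_n f_n(x)\,\delta(t-t_n).\tag{1}$$

The $t_n$ are Poisson times of unit rate. The $f_n$ are copies of a random periodic $C^4$ function $f$ with zero spatial mean, independent of each other and of the times. The law of $f$ is translation invariant and is not concentrated on $f=0$. Let $\|f\|$ be the $C^4$ norm and $A=\max(1,\|f\|)$. It is assumed throughout that $\langle\ln A\rangle<\infty$. The symbol $\langle X;E\rangle$ is the mean of $X$ times the indicator of $E$. The positive constants $C$ and $\kappa$ may change from line to line. $Q$ refers to the steady state, and $\lambda=-\xi$ is large.

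For a profile $w=W'$, define

$$
\begin{gathered}
D_y(x)=W(x)-W(y)-w(y)(x-y)-\tfrac12w'(y)(x-y)^2,\\
g(y)=-w'(y),\qquad r(y)=g(y)+\sup_{x\ne y}\frac{-2D_y(x)}{(x-y)^2}\ \ge\ g(y),
\end{gathered}\tag{2}
$$

where $x$ ranges over the line. In unforced evolution, the fluid element at $y$ enters a shock at time $1/r$. If $g>0$, its gradient would otherwise diverge at time $1/g$. Call $y$ a birth point if $w$ is $C^3$ near $y$, $r=g>0$, and $\zeta=w'''(y)>0$. At a birth point put $\chi=3$ if $D_y(x)>0$ for all $x\neq y$. Otherwise, in which case the birth takes place on another shock, put $\chi=2$.

The results are the following.

**(I)** *For every kick law, $\kappa\lambda^{-7/2}\le Q(-\lambda)=o(\lambda^{-2})$. If $\langle A\rangle<\infty$, then $Q(-\lambda)=O(\lambda^{-3})$.*

**(II)** *Let $\langle A^4\rangle<\infty$ and $\Pr[f''(0)=0]=0$. Then*

$$Q(-\lambda)\sim C_*\lambda^{-7/2},\qquad C_*=2\Big\langle\sum g^2e^{-1/g}(\chi/\zeta)^{1/2}\Big\rangle,\qquad 0<C_*<\infty.\tag{3}$$

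*The sum is over the birth points in one period of the steady-state field just after a kick. The second hypothesis can be weakened to $\langle A^4;f''(0)=0\rangle\langle A^4\rangle^3<\kappa_0$, where $\kappa_0>0$ is an absolute constant.*

**(III)** *For each $\delta>0$ there is a $C^\infty$ profile, with straight segments, whose uniformly random translates give $Q(-\lambda)\ge\kappa\lambda^{-3-\delta}$.*

**(IV)** *Let $f=a\phi$, where $\phi$ is a centered homogeneous Gaussian field and $a\ge1$ is an independent amplitude. Put $H(\lambda)=\langle\min(a,\lambda)^{3/2}\rangle$. Then*

$$\kappa\langle a^{3/2};a\le\kappa\lambda\rangle\le\lambda^{7/2}Q(-\lambda)\le CH(\lambda),\tag{4}$$

*and (3) holds if and only if $\langle a^{3/2}\rangle<\infty$. If $\Pr[a>\lambda]$ is regularly varying with index $-\beta$, $0<\beta<3/2$, then*

$$Q(-\lambda)\sim C_\beta\,\frac{\Pr[a>\lambda]}{\lambda^2},\qquad C_\beta=\beta\Big\langle g_\phi^\beta\int_{1-g_\phi/r_\phi}^1z^{-\beta}dz\,;\ g_\phi>0\Big\rangle.\tag{5}$$

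*Here $g_\phi$ and $r_\phi$ are given by (2) for $w=\phi$ at $y=0$, and $0<C_\beta<\infty$.*

As an example of (II), take random translates of the single profile with $f'=-4\cos2\pi x+\cos4\pi x$. Its slope has a quartic minimum, for which $3+1/p=13/4$, but the steady-state exponent is $7/2$. The kicks proposed in [9] with $p=4,6,\dots$ likewise give $7/2$ at Poisson times if their norms stay bounded and their straight segments are short enough.

By (IV), a pure power tail of index $\beta$ gives $\alpha=\min(7/2,\,2+\beta)$. At $\beta=3/2$ the density is of order $\lambda^{-7/2}\ln\lambda$. Together with (I), this shows that the attainable power laws are exactly $2<\alpha\le7/2$.

The proof starts from an exact formula for $Q$. The upper bounds then follow from two facts. A fluid element can steepen far only if its curvature is small, and small curvature is improbable. The lower bounds and the limit (3) also need local smoothness of the steady state, which is established afterward.

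Between kicks, the potential that starts from $W$ is

$$\min_y\big[W(y)+(x-y)^2/2t\big].\tag{6}$$

Hence $|u|\le1/2t$ and $u_x\le1/t$ after a wait $t$, whatever the data. The $L^1$ distance between two solutions of (1) never increases, and arbitrarily long waits occur in the past. There is therefore a unique steady state, determined by the past forcing.

Number the kicks $n=0,1,2,\dots$ backward from the time of observation. Let $\tau_n$ be the wait from kick $n$ to kick $n-1$. Let $v_n=V_n'$ and $w_n=W_n'=v_n+f_n$ be the fields just before and after kick $n$, and write $w=w_0$. The time since kick 0 is exponential and independent of $w$, so the observed field has the same law as each $v_n$.

For almost every $y$, the element at $y$ survives to time $t$, meaning that it is a minimizer in (6) for some $x$, exactly when $rt\le1$. The map $x=y+tw(y)$ takes the survivors onto the line. It is monotone, and it is Lipschitz because $w'$ is bounded above. Thus, for almost every $x$,

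$$dx=(1+tw')\,dy,\qquad u_x=w'/(1+tw'),\qquad 1+tw'>0.\tag{7}$$

Change variables from $x$ to $y$, as in [7], and then from $t$ to $\lambda=-u_x$. The result is

$$Q(-\lambda)=\lambda^{-3}K(\lambda),\qquad K(\lambda)=\Big\langle g\,e^{1/\lambda-1/g};\ 0<g<\lambda,\ r-g\le\frac{g^2}{\lambda-g}\Big\rangle .\tag{8}$$

Here $g$ and $r$ are evaluated for $w$ at an independent, uniformly distributed point $y_0$. All statements about $Q$ refer to this version of the density.

Dominated convergence gives $K=o(\lambda)$. The singular part of $v_0'$ is negative, so the pointwise derivative obeys $\int|v_0'|\le2\int(v_0')_+$. Also

$$v_0'\le\min(1/\tau_1,\,A_1+1/\tau_2)\le A_1+1/\max(\tau_1,\tau_2).$$

If $\langle A\rangle<\infty$, it follows that $\langle|\xi|\rangle<\infty$ and $K\le\langle|g|\rangle<\infty$. This proves the upper bounds in (I).

Now follow the element at $y_0$ backward. Let $y_n$ be its position at kick $n$, and put $\xi_n=v_n'(y_n)$, $b_n=f_n'(y_n)$, $c_n=f_n''(y_n)$. Its relative length $j_n$, normalized by $j_0=1$, and the quantity $q_n=j_n\xi_n$ obey

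$$q_{n-1}=q_n+b_nj_n,\qquad j_{n-1}=j_n+\tau_nq_{n-1}.\tag{9}$$

Call this linear map step $n$. Its norm is at most $\Lambda_n=(1+\tau_n)(1+A_n)$.

The kicks met by a surviving element are correlated, but their law can be bounded by an independent one. Call $y_n$, together with the forcing before kick $n$, the history at depth $n$. Define an ensemble $\langle\cdot\rangle_n$ as follows. The history at depth $n$ has the law of the true history at depth 0. The profiles $f_m(y_m+\cdot)$, $0\le m\le n$, and the waits $\tau_1,\dots,\tau_n$ are independent of it and of each other, with their original laws. The $j_m$ and $\xi_m$ are computed from (9). Let $N_n$ be the event that $j_{m-1}/j_m>0$ for $1\le m\le n$. Then every nonnegative function $\Psi$ of these variables satisfies

$$\langle\Psi\rangle\le\langle j_n^{-1}\Psi;\,N_n\rangle_n .\tag{10}$$

For $n=0$ this is an equality, by homogeneity of $f_0$. To pass from $n$ to $n+1$, change variables from $y_n$ to $y_{n+1}$ by (7), replace the survival condition by the weaker condition $1+\tau_{n+1}w_{n+1}'>0$, and use homogeneity of $f_{n+1}$.

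Choose $T$ with $\Pr[f'(0)<-2/T]>0$, and define

$$F_i=\{\tau_{i+1}>T,\ b_i<-2/T,\ \tau_i>T\}.\tag{11}$$

On $N_n$ one has $\xi_i<1/\tau_{i+1}$ for $i<n$, so $F_i$ would make $j_{i-1}$ negative. Thus $N_n$ excludes $F_i$ for $1\le i<n$. The $F_i$ with even $i$ are independent, and so $N_n$ has probability at most $C\gamma^n$ in $\langle\cdot\rangle_n$, with $\gamma<1$. By (10), $\Pr[j_n>\gamma^{n/2}]\le C\gamma^{n/2}$. Hence $j_n$ decays exponentially, almost surely. (A decay estimate of this kind on the line is given in [10].) Since $A_n$ and $1/\tau_n$ grow subexponentially, $q_n=(j_n-j_{n+1})/\tau_{n+1}$ also decays exponentially. The series

$$\eta=\sum_{n\ge0}c_nj_n^3,\qquad M=\sum_{n\ge0}A_nj_n^4\ \ge1\tag{12}$$

therefore converge.

These series control survival. Let $E_n(h)$ be the remainder of the second-order Taylor expansion of $V_n(y_n+h)$. Use $y_n+j_nh$ as a trial point in (6) for $x=y_{n-1}+j_{n-1}h$. The terms through second order cancel by (9), leaving

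$$E_{n-1}(j_{n-1}h)\le E_n(j_nh)+c_nj_n^3h^3/6+A_nj_n^4h^4/24 .$$

The bound $v_n'\le1/\tau_{n+1}$ gives $E_n(j_nh)\le j_nj_{n+1}h^2/2\tau_{n+1}$, which tends to zero. Summation gives, for all $h$,

$$D_{y_0}(y_0+h)\le\eta h^3/6+Mh^4/24 .\tag{13}$$

The left side is at least $-(r-g)h^2/2$, so $\eta^2\le3M(r-g)$.

Split $K=K_<+K_>$ according as $g\le\lambda/2$ or $g>\lambda/2$. The last inequality shows that

$$K_<(\lambda)\le I\big(\sqrt{6/\lambda}\big),\qquad I(\delta)=\big\langle g;\ g>0,\ |\eta|\le\delta gM^{1/2}\big\rangle .\tag{14}$$

Since $g=-\xi_0-b_0$ and $\xi_0$ has density $Q$ on the negative axis,

$$K_>(\lambda)\le\lambda\Pr[A>\lambda/4]+\frac8\lambda\sup_{\lambda/4\le\lambda'\le5\lambda/4}K(\lambda').\tag{15}$$

Suppose that $K_<$ and the first term of (15) are $O(\lambda^{-1/2}H)$, where $H=1$ in case (II). Inserting $K(\lambda')\le\lambda'$ in (15) gives $K\le C\lambda^{-1/2}H+C$. A second insertion shows that the last term of (15) is $o(\lambda^{-1/2}H)$. The required bound on the first term follows from Markov's inequality in both (II) and (IV). The upper bounds thus reduce to estimating $I(\delta)$.

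Under the hypotheses of (II), the claim is that

$$I(\delta)\le C\delta .\tag{16}$$

The pair $(b_n,c_n)$ may be confined to a curve, so the kicks alone need not spread out the distribution of $\eta$. The spreading is obtained instead by varying three consecutive waits in such a way that $(j,q)$ is unchanged outside them.

Consider a block of four steps, labeled $1,\dots,4$ in forward time, that starts from a unit vector $e=(J_1,P_0)$. With local labels also for the waits and kicks, put

$$P_i=P_{i-1}+b_iJ_i,\qquad J_{i+1}=J_i+\tau_iP_i,\qquad Y=\sum_{i=1}^4c_iJ_i^3 .$$

The map $(\tau_2,\tau_3,\tau_4)\mapsto(J_3,J_4,J_5)$ is triangular, and $P_4=P_2+b_3J_3+b_4J_4$. Up to sign, the Jacobian of $(\tau_2,\tau_3,\tau_4)\mapsto(J_5,P_4,Y)$ is therefore

$$\Delta=3P_2P_3P_4\,\big(b_3c_4J_4^2-b_4c_3J_3^2\big).\tag{17}$$

On $\Delta\ne0$ this map is at most three-to-one. Indeed, $P_4$ confines $(J_3,J_4)$ to a line, along which $Y$ is a nonconstant polynomial of degree at most three.

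For each $e$, $\Delta\neq0$ almost surely on the event $c_2c_3c_4\ne0$. To see this, note that zeros of $f'$ with $f''\ne0$ are isolated. By homogeneity, $b_2b_3b_4\ne0$ almost surely on this event. If $P_1=0$, then $P_2=b_2J_1\ne0$. If $P_1\neq0$, then $P_2$ is a nonconstant affine function of $\tau_1$. Given $P_2\neq0$, $P_3$ is a nonconstant affine function of $\tau_2$. Given $P_3\ne0$, both $P_4$ and the last factor of (17) are nonconstant polynomials in $\tau_3$.

Call the block good if $|\Delta|\ge1/L_0$, all four waits lie in $[1/L_0,L_0]$, and all four $A_i$ are at most $L_0$. Let $\Lambda$ be the product of its four $\Lambda_i$. The function $\Delta$ is continuous in $e$, and the unit circle is compact. Dominated convergence then gives

$$\limsup_{L_0\to\infty}\ \sup_e\langle\Lambda^4;\text{bad}\rangle\le\langle\Lambda^4;c_2c_3c_4=0\rangle\le3\cdot1040^4\,\langle A^4;f''(0)=0\rangle\langle A^4\rangle^3 .$$

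The constant comes from $\langle(1+\tau)^4\rangle=65$ and $1+A\le2A$. Take $\kappa_0=1/(3\cdot1040^4)$ and fix $L_0$ so that

$$\theta=\sup_e\langle\Lambda^4;\text{bad}\rangle<1.\tag{18}$$

Return to the backward labels and let $R_n=(j_n^2+q_n^2)^{1/2}$. Let $m$ be the first index that maximizes $(m+1)^2A_mR_m^4$, and call the maximum $S$. Then

$$M\le2S,\qquad g\le2A_0R_0\le2A_0^{3/4}S^{1/4}.\tag{19}$$

Group steps $m+1,m+2,\dots$ into blocks of four, each started from the actual direction of $(j,q)$. For fixed $m$, (10) and (18) bound the probability that the first $l$ blocks are all bad by $C_m\theta^l$. So there is almost surely a first good block. Let it be the $l$th, and put $n=m+4l$.

Apply (10) at depth $n$ to the part of $I(\delta)$ with given $(m,l)$. Replace the three varied waits of the good block by $(J_5,P_4,Y)$. On the good event these have density at most $3L_0$, and $(J_5,P_4)$ lies in a disk of radius $(1+L_0)^8$.

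Hold all variables except $Y$ fixed. Then $j_n$, $R_n$, $R_m$, and $g$ are fixed, while $\eta$ equals $R_n^3Y$ plus a fixed number. By (19), $Y$ is confined to an interval of length $C\delta A_0^{3/4}S^{3/4}/R_n^3$, where $S=(m+1)^2A_mR_m^4$. Integration of the weight $g/j_n$ over this interval gives at most

$$C\delta\,\frac{A_0^{3/2}S}{j_nR_n^3}=C\delta\,(m+1)^2A_0^{3/2}A_m\,(1+\xi_n^2)^{1/2}\Big(\frac{R_m}{R_n}\Big)^4 .\tag{20}$$

The ratio $R_m/R_n$ is at most $(1+L_0)^8$ times the product of $\Lambda$ over the $l-1$ bad blocks. Averaging over these blocks, each conditionally on its starting direction, gives a factor $\theta^{l-1}$. The exclusion of $F_i$ for even $i$ with $2\le i<m$ gives a factor $C\gamma^m$, independently of $A_0$, $A_m$, and the blocks. The means of $A_0^{3/2}A_m$ and $(1+\xi_n^2)^{1/2}$ are finite. The $(m,l)$ term is therefore at most $C\delta(m+1)^2\gamma^m\theta^{l-1}$. Summation proves (16).

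In case (IV), the curvature of a single kick can be varied instead, and this gives the sharp moment. Put $k=\lceil\|\phi\|\rceil$ and use $A=ak$ in place of $\max(1,\|f\|)$. Nothing in (9)–(15) is affected.

The variables $\phi'(0)$ and $\phi''(0)$ are independent nondegenerate normals. Regress $\phi$ on them and apply Fernique's Gaussian tail bound to the norm of the residual. This shows that their joint density, restricted to a given $k$, is at most $Ce^{-\kappa k^2}$. Also $|b|\le ak$. Hence the law of $(a,k,b,c)$ is bounded by

$$\varpi(da,dk,db)\,dc/A,\tag{21}$$

where the $(a,k)$ marginal of $\varpi$ is at most $Ck^2e^{-\kappa k^2}$ times the law of $a$.

Now let $n$ be the first index that maximizes $(n+1)^2A_nj_n^4$, and let $S$ be this maximum. Again $M\le2S$. Use (10) at depth $n$, and use (21) for kick $n$. Neither $g$, nor $M$, nor the choice of $n$ depends on $c_n$, and $\partial\eta/\partial c_n=j_n^3$. Integration over $c_n$ gives at most

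$$\frac g{j_n}\,\frac{2\delta gM^{1/2}}{A_nj_n^3}\le C\delta\,(n+1)^2\,\frac{g^2}{S^{1/2}} .\tag{22}$$

To bound the last ratio, let $\sigma=\tau_1+\tau_2+\tau_3$. By (9), $-q_0\le j_1/\tau_1$. Also $j_0-j_3=\tau_1q_0+\tau_2q_1+\tau_3q_2$, so one of $q_0,q_1,q_2$ exceeds $-j_3/\sigma$. Therefore $-q_0\le j_3/\sigma+A_1j_1+A_2j_2$. Since $j_i\le(S/A_i)^{1/4}$ for every $i$,

$$g/S^{1/4}\le A_0^{3/4}+\sigma^{-1}+\min\big(\tau_1^{-1},\,A_1^{3/4}+A_2^{3/4}\big).\tag{23}$$

One has $\langle\sigma^{-2}\rangle=1/2$, and the mean of $\min(\tau_1^{-2},z^2)$ over $\tau_1$ is at most $2z$. The events $F_i$ with even $i$ and $4\le i<n$ are independent of the variables in (23), and their exclusion supplies a factor $C\gamma^n$. Sum (22) over $n$, and use Jensen's inequality for the moments of order $3/4$. The part of $I(\delta)$ with $a_0\le\lambda_1$ and $a_1,a_2\le\lambda_2$ is then at most

$$C\delta\,\big[H(\lambda_1)+H(\lambda_2)^{1/2}\big].\tag{24}$$

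Each event $a_i>\lambda$ contributes at most $\lambda\Pr[a>\lambda]\le\lambda^{-1/2}H(\lambda)$ to $K$. Taking $\lambda_1=\lambda_2=\lambda$ proves the upper bound in (4). If $\langle a^{3/2}\rangle<\infty$, taking $\lambda_1=\lambda_2=\infty$ gives (16).

For regularly varying tails with $\beta<3/2$, Karamata's theorem gives $H(\lambda)\sim3\lambda^{3/2}\Pr[a>\lambda]/(3-2\beta)$. Apply (24) with $\lambda_1=s_0\lambda$ and $\lambda_2=L\lambda$, and apply (15) with its first term restricted to $a\le s_0\lambda$. The part of $K$ with $a_0\le s_0\lambda$ is then at most

$$\lambda\Pr[a>\lambda]\,\big[Cs_0^{3/2-\beta}+2L^{-\beta}+o(1)\big],$$

where $L$ is arbitrary.

In the remaining part put $a_0=s\lambda$. The law of $s$, divided by $\Pr[a>\lambda]$, converges weakly on $(s_0,\infty)$ to $\beta s^{-\beta-1}ds$. Almost surely $V_0$ is twice differentiable at $y_0$ and is Lipschitz, so its contribution to $g$ and $r$ is bounded independently of $a_0$. Thus $g/a_0\to g_\phi$ and $r/a_0\to r_\phi$. The integrand of (8), divided by $\lambda$, is at most 1. It tends to $sg_\phi$ if

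$$g_\phi>0,\qquad 1/g_\phi-1/r_\phi<s<1/g_\phi,$$

and to zero otherwise, locally uniformly in $s$ away from the two endpoints. Integrate, let $s_0\to0$, and set $z=sg_\phi$. This proves (5). The coefficient is clearly positive, and it is finite by the upper bound in (4).

The remaining assertions of (I), (II), and (IV) rest on the following smoothness property: *almost surely, $v_0$ is of class $C^{3,1/2}$ in a neighborhood of almost every point.* Its proof follows the route of E, Khanin, Mazel, and Sinai [11] and uses the halving argument of Boritchev and Khanin [12]. Details are given because the present kicks need not satisfy the hypotheses of those papers.

Call a wavenumber active if it occurs in some profile in the support of the kick law. After a rescaling of the period, the active wavenumbers have no common divisor. Averaging the translates of a profile against $1+\cos(2\pi ks+\text{const})$ isolates its $k$th mode, with any desired phase. So, for each trigonometric polynomial $\Phi$ with active wavenumbers, a positive multiple $\kappa\Phi'$ lies in the closed convex hull of the support. Hence, for arbitrarily large $N$, there is a positive probability of a burst: $N$ kicks of bounded norm, separated by arbitrarily short waits, whose average is as close to $\kappa\Phi'$ in $C^4$ as desired.

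Take $\Phi=-\sum\cos2\pi kx$, summed over finitely many active $k$ with no common divisor. Its only minimum is at 0. Let a burst be preceded and followed by waits longer than 1. The potential before the burst has oscillation at most 1, so afterward $W/\kappa N$ is uniformly close to $\Phi$, up to a constant. By (6), every survivor of the second wait has $W(y)\le\min W+1/8$. For a suitable burst, all these survivors therefore lay within $1/10$ of 0 when the burst began. By homogeneity, the same confinement occurs with the same probability about $1/3$ and about $2/3$.

Fix a kick. Let $d$ be the length of the shortest arc that contains the positions, at that kick, of the elements still surviving at a later time. It does not increase with time. Surviving paths do not cross. At the start of a burst, the circle can therefore be cut at one point so that the backward paths map it monotonically into this arc. Two of the three confinement arcs avoid the cut, and one of these two has an image of length at most $d/2$. Thus each successive group of $N+1$ steps halves $d$ with a conditional probability bounded below, and $\langle d\rangle$ decays exponentially in the number of steps.

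By the Borel–Cantelli lemma, the positions at kick $n$ of all paths that survive to kick 0 are exponentially close to one another. So are their velocities, because the chord slopes of $w_n$ between survivors lie in $[-1/\tau_n,\,A_n+1/\tau_{n+1}]$. The nested compact sets of survivors also determine a unique path that survives forever. It is a stationary function of the forcing, and all the other paths approach it exponentially in the past.

Ruelle's stable manifold theorem ([13], Theorem 5.1) is now used in the following form. Let a stationary ergodic sequence of $C^{3,1/2}$ maps from the unit disk to the plane fix the origin. Suppose that $\ln^+$ of their norm is integrable and that their Lyapunov exponents at the origin are finite. If $-\mu<0$ is not an exponent, there are random $0<\rho_1<\rho_2$ with this property: the points with $|z|\le\rho_1$ whose $i$th iterates have modulus at most $\rho_2e^{-\mu i}$, for all $i$, form a $C^{3,1/2}$ submanifold. Its dimension is the number of exponents below $-\mu$.

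Apply this to the backward maps $(y,v)\mapsto\big(y-\tau_nv,\ v-f_n(y-\tau_nv)\big)$, centered on the path that survives forever. Take $\mu$ less than the rate of approach. The maps preserve area, so the dimension is at most one. By recurrence, the radius $\rho_1$ at depth $n$ exceeds a fixed positive number for infinitely many $n$. At a large enough such $n$, all paths that survive to kick 0 lie in the interior of the manifold. The graph of $v_0$ therefore lies on an embedded $C^{3,1/2}$ curve. For almost every $x$, $v_0$ is continuous at $x$ and, by Sard's theorem, the tangent to the curve there is not vertical. This proves the smoothness property.

The lower bounds come from creating a shock within a smooth stretch. Where $w$ is $C^3$ between $y_*$ and $y$, differentiation of (2) gives

$$D_y(x)=D_{y_*}(x)-\frac12\int_{y_*}^yw''(s)(x-s)^2ds .\tag{25}$$

Suppose $D_{y_*}\ge0$, which implies $w''(y_*)=0$. Suppose also that $|w'''|\le Z$ within distance $2|y-y_*|$ of $y_*$. Use (25) for $|x-y|\ge|y-y_*|$, and Taylor's formula for smaller $|x-y|$. This gives

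$$r(y)-g(y)\le2Z(y-y_*)^2 .\tag{26}$$

Let $k$ be active, and let $\Phi$ be periodic with $\Phi''=-\cos2\pi kx$. By the smoothness property and homogeneity, there are $L$ and $\ell<1/4k$ such that, with positive probability, the field before a kick is bounded by $L$ and has $C^3$ norm at most $L$ on $[-2\ell,2\ell]$. Follow such a field by a burst. Then $w$ is $C^3$ on $[-\ell,\ell]$. Moreover $W/\kappa N$ is as close as desired to $\Phi$, up to a constant, both uniformly on the line and in $C^2[-\ell,\ell]$.

The minimum of $w'$ on $[-\ell,\ell]$ is then negative and is attained at a point $y_*$ near 0. Inside this interval, $D_{y_*}\ge0$ by Taylor's formula. Outside it, $D_{y_*}>0$ because the corresponding remainder of $\Phi$ at 0 is at least $\kappa x^2$. By (26), an interval of length $\kappa\lambda^{-1/2}$ about $y_*$ contributes to (8). This proves the lower bound in (I).

In case (IV), the support of $\phi$ contains $\Phi'$. The burst can then be replaced by one kick, with $\phi$ near $\Phi'$ and $a$ above a fixed threshold. Near $y_*$, $g$ is of order $a$, and $Z\le Ca$. If $a\le\kappa\lambda$, (26) gives a contributing interval of length $\kappa(a/\lambda)^{1/2}$, with weight at least $\kappa a$. Together with (I), this proves the lower bound in (4). It also shows that (3) fails when $\langle a^{3/2}\rangle=\infty$.

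It remains to prove (3) in case (II), and in case (IV) with $\langle a^{3/2}\rangle<\infty$. In both cases $\lambda^{1/2}K_>\to0$ by (15). Write $\lambda^{1/2}K_<=\langle X_\lambda\rangle$, where $X_\lambda$ is $\lambda^{1/2}$ times the integral over $y_0$ for fixed forcing.

Consider first a birth point $y_*$, and let $d=y-y_*\to0$. For $x=y+h$ in a small fixed neighborhood of $y_*$, Taylor's formula shows that the supremum in (2) is asymptotic to

$$\max_h\big(-\zeta dh/3-\zeta h^2/12\big)=\zeta d^2/3 .$$

Outside that neighborhood, (25) gives, uniformly in $x$,

$$-2D_y(x)/(x-y)^2=-2D_{y_*}(x)/(x-y)^2+\zeta d^2/2+o(d^2).$$

The first term on the right tends to $-g$ as $|x|\to\infty$. Its supremum is zero if $\chi=2$ and is bounded by a negative constant if $\chi=3$. Hence $r-g\sim\zeta d^2/\chi$, and the birth point contributes $2g^2e^{-1/g}(\chi/\zeta)^{1/2}$ to the limit of $X_\lambda$. For $\chi=3$ this is the familiar local calculation [4,7,9]. Fatou's lemma gives $\liminf\langle X_\lambda\rangle\ge C_*$.

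The reverse inequality requires that clustered or degenerate births contribute nothing. Let $U_L$ be the event that $w$ has $C^{3,1/2}$ norm at most $L$ within distance $1/L$ of $y_0$. The first claim is that the part of $\langle X_\lambda\rangle$ outside $U_L$ tends to zero as $L\to\infty$, uniformly in $\lambda$.

Both proofs of (16) bound $I(\delta)/\delta$ by a convergent series. Each term is the integral, over the variables held fixed, of an integrable function that does not depend on $\delta$, as given by (20) or (22). Up to an arbitrarily small error, one may therefore keep finitely many terms and assume the following for some $L'$. The quantities $g$, $1/\tau_1$, $\tau_1,\dots,\tau_n$, and $A_0,\dots,A_n$ are at most $L'$. The field $v_n$ has $C^{3,1/2}$ norm at most $L'$ within $1/L'$ of $y_n$. Each of these conditions either concerns variables that were held fixed or is automatic in a good block. The last uses the smoothness property.

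The kicks and waits carry this piece of the graph of $v_n$ to a curve through $(y_0,w(y_0))$ with slope $-g$. The carrying map and its inverse have bounded derivatives through order four. The curve is therefore the graph of a function with uniformly bounded norm over an interval of uniform length. For a point that contributes to $K_<$, one has $r\le2g$, while $w'\le2L'$ everywhere. So $W$ is semiconcave and lies above a parabola tangent at $y_0$, which gives $|w(y)-w(y_0)|\le CL'|y-y_0|$. The paths ending near $y_0$ must then come from the stated piece of the graph of $v_n$. Thus $U_L$ holds, with $L$ depending only on $L'$ and $n$, and the claim follows.

Next consider the points of $U_L$ with $w'''(y_0)\le\zeta_0$, where $\zeta_0>0$ is small. There $w'''\le2\zeta_0$ on a uniform neighborhood. Also $\eta=w''(y_0)$, since (13) holds for both signs of $h$. With $\epsilon=2g^2/\lambda$, a contributing point satisfies

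$$\epsilon h^2/2+\eta h^3/6+\zeta_0h^4/12\ge0$$

on that neighborhood. For large $\lambda$ one may take $|h|=(\epsilon/\zeta_0)^{1/2}$, which gives $|\eta|\le4(\zeta_0\epsilon)^{1/2}$. Since $M\ge1$, (16) bounds this part of $\langle X_\lambda\rangle$ by $C\zeta_0^{1/2}$, with $C$ independent of $L$.

Finally consider the points of $U_L$ with $w'''(y_0)>\zeta_0$. The same argument, with $w'''\le L$, gives $|\eta|=O(\lambda^{-1/2})$. Each contributing point therefore lies within $O(\lambda^{-1/2})$ of a zero of $w''$ around which $w'''\ge\zeta_0/2$ on a uniform interval. Such zeros are uniformly separated, so this part of $X_\lambda$ is bounded by a nonrandom constant. Zeros with $r>g$ or $g\le0$ contribute nothing in the limit, and the others are birth points. The reverse Fatou lemma bounds the upper limit of the mean of this part by $C_*$. Let $\zeta_0\to0$ and $L\to\infty$. Then $\langle X_\lambda\rangle\to C_*$. The limit is finite by (16) and positive by (I). This completes the proofs of (II) and (IV).

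To prove (III), take a smooth, even, periodic $\Phi$ with $\Phi''=1$ on $[-1/5,1/5]$ and $\Phi''=-1$ on $[3/10,7/10]$. Let $\Phi''$ be strictly monotone in between and odd about $x=1/4$. The only minimum of $\Phi$ is at 0. Let $f_n=B\Phi'(x-s_n)$, with $s_n$ uniform and $B$ large. Consider the event

$$\tau_1,\dots,\tau_{n+1}\ge1,\qquad |s_1|,\dots,|s_n|\le\tfrac1{100},\qquad|s_0-\tfrac12|\le\tfrac1{100},$$

whose probability is $(50e)^{-n-1}$.

As before, survivors satisfy $W_i\le\min W_i+1/8$ for $1\le i\le n$. Every path ending in $[-2/5,2/5]$ therefore has $|y_1|,\dots,|y_n|\le1/50$ and meets only straight segments. The difference of two such paths obeys (9) exactly, with $b_i=B$.

Let $(j^*,q^*)$ solve the same recursion with $j_n^*=0$ and $q_n^*=1$. Then $j_0^*\ge B^{n-1}$, and $\xi^*=q_0^*/j_0^*$ lies in $[0,1]$. Conservation of the Wronskian gives, for two paths $y_i$ and $\tilde y_i$,

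$$v_0(\tilde y_0)-v_0(y_0)=\xi^*(\tilde y_0-y_0)-(\tilde y_n-y_n)/j_0^* .\tag{27}$$

So $v_0(x)-\xi^*x$ is nonincreasing on $[-2/5,2/5]$, with total drop at most $B^{1-n}$. Apply the Hardy–Littlewood maximal inequality to its derivative. For at least half of the points $y\in[-1/20,1/20]$, every chord slope of $v_0$ between $y$ and $y+h$, $|h|\le1/3$, is within $CB^{1-n}$ of $\xi^*$. Here $C$ is absolute.

At such a point, $V_0$ contributes at least $-CB^{1-n}h^2$ to $D_y(y+h)$ for $|h|\le1/3$, and at least $-Ch^2$ for larger $|h|$. The last kick has its minimum slope $-B$ at $y$. Its contribution is therefore nonnegative for all $h$, and it is at least $\kappa Bh^2$ for $|h|\ge1/3$. Hence $r-g\le CB^{1-n}$ and $|g-B|\le C$. These points contribute to (8) once $B^{n-1}\ge C\lambda$. The least such $n$ gives

$$Q(-\lambda)\ge\kappa_B\,\lambda^{-3-\ln(50e)/\ln B},\tag{28}$$

which proves (III).

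The mechanism behind (II) and (III) is that each kick lands on curvature left by earlier kicks. That curvature unfolds any degenerate minimum of slope, and (16) shows that it is seldom small. Long straight segments allow it to be stretched away over many consecutive kicks without being renewed. The exponents below 3 in (IV) have a different origin. They require infinite mean amplitude, so that the force injects large gradients directly and cannot be neglected at large $|\xi|$, as it is in the derivation of $\alpha\ge3$ in [9].

All of these results concern a periodic domain, with the inviscid limit taken first. The constants have not been shown to be uniform in the limit of frequent weak kicks, so no claim is made here about Gaussian white noise. The fourth moment in (II) may not be optimal, but (IV) shows that it cannot be replaced by any moment of order less than $3/2$.

---

[1] V. Yakhot and A. Chekhlov, Phys. Rev. Lett. **77**, 3118 (1996); J.-P. Bouchaud and M. Mézard, Phys. Rev. E **54**, 5116 (1996).

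[2] A. M. Polyakov, Phys. Rev. E **52**, 6183 (1995); S. A. Boldyrev, Phys. Rev. E **55**, 6907 (1997).

[3] T. Gotoh and R. H. Kraichnan, Phys. Fluids **10**, 2859 (1998); S. Boldyrev, T. Linde, and A. Polyakov, Phys. Rev. Lett. **93**, 184503 (2004).

[4] W. E, K. Khanin, A. Mazel, and Ya. Sinai, "Probability distribution functions for the random forced Burgers equation," Phys. Rev. Lett. **78**, 1904 (1997).

[5] W. E and E. Vanden Eijnden, "Statistical theory for the stochastic Burgers equation in the inviscid limit," Comm. Pure Appl. Math. **53**, 852 (2000).

[6] J. Bec, "Universality of velocity gradients in forced Burgers turbulence," Phys. Rev. Lett. **87**, 104501 (2001).

[7] J. Bec and U. Frisch, "Pdf's of derivatives and increments for decaying Burgers turbulence," Phys. Rev. E **61**, 1395 (2000).

[8] J. Bec, U. Frisch, and K. Khanin, "Kicked Burgers turbulence," J. Fluid Mech. **416**, 239 (2000).

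[9] R. H. Kraichnan, "Note on forced Burgers turbulence," Phys. Fluids **11**, 3738 (1999).

[10] Y. Bakhtin, "Hyperbolicity of one-sided minimizers for the noncompact Burgers equation with random kick forcing," arXiv:2612.31322 (2026).

[11] W. E, K. Khanin, A. Mazel, and Ya. Sinai, "Invariant measures for Burgers equation with stochastic forcing," Ann. Math. **151**, 877 (2000).

[12] A. Boritchev and K. Khanin, "On the hyperbolicity of minimizers for 1D random Lagrangian systems," Nonlinearity **26**, 65 (2013).

[13] D. Ruelle, "Ergodic theory of differentiable dynamical systems," Publ. Math. IHÉS **50**, 27 (1979).
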